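# On the superdirectivity of widely spaced arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that superdirectivity does not require closely spaced elements. We consider $N$ isotropic radiators in $\mathbb R^d$, $d\ge2$, with freely chosen positions and excitations. We construct arrays whose elements are at least $N^{b}$ apart and whose directivity is at least $N^{1+\epsilon}$, for explicit $b,\epsilon>0$ depending only on $d$. Widely spaced arrays lying in a hyperplane, on the other hand, have directivity $O(N)$. For $d=2$, the construction exceeds the classical collinear limit $2N-1$ by a power of $N$. The same method shows that the Borwein–Erdélyi inequality for exponential sums fails by a power of $N$ when quadratic phases are allowed.

## 1 Introduction

An *array* is a set $X\subset\mathbb R^d$ of $N$ points, each carrying an isotropic radiator. We choose the unit of length so that the wavelength is $2\pi$. For excitations $a_x\in\mathbb C$, the *pattern* of the array is
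$$f(\omega)=\sum_{x\in X}a_x\,e^{i\langle x,\omega\rangle},\qquad \omega\in\mathbb S^{d-1}.\tag{1.1}$$
The (maximal) *directivity* of $X$ is
$$D(X)=\max_{f\ne0}\ \frac{\max_\omega|f(\omega)|^2}{\int_{\mathbb S^{d-1}}|f|^2\,d\sigma}.\tag{1.2}$$
In (1.2), $f$ ranges over the patterns (1.1) and $\sigma$ is the uniform probability measure. For a receiving array, $D(X)$ is the largest gain in signal-to-noise ratio against spherically ($d=3$) or cylindrically ($d=2$) isotropic noise. One always has $D(X)\ge N$ (Gilbert and Morgan 1955). An array is called *superdirective* when $D(X)$ is much larger than $N$.

Superdirectivity is traditionally attributed to elements that lie a fraction of a wavelength apart. Write $\operatorname{sep}(X)$ for the least distance between two points of $X$. A weak form of this principle is the *linear law*
$$\operatorname{sep}(X)\ge C\quad\Longrightarrow\quad D(X)\le CN,\tag{1.3}$$
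for some constant $C=C(d)$. In this paper, we show that (1.3) is false in every dimension $d\ge 2$. It fails by a power of $N$, even when the spacing itself grows like a power of $N$.

The question belongs to two subjects: $(i)$ the theory of superdirective antennas; $(ii)$ pointwise inequalities for exponential sums.

The mathematical study of superdirectivity goes back at least to Schelkunoff (1943) and Bouwkamp and de Bruijn (1946); see Krasnok (2026) for a survey. Uzkov (1946) showed that, for $d=3$, the directivity of a collinear array tends to $N^2$ as the spacing tends to zero. The corresponding limit for $d=2$ is $2N-1$ (Elko 2000). These two values are the standard benchmarks, and the question of the best geometry was taken up by Weston (1985) and Parsons (1987). More recently, Yang (2026) described the limit of vanishing spacing through Christoffel–Darboux kernels. Pizzo and Lozano (2026) identified supergain in long linear arrays whose spacing is fixed, but smaller than half a wavelength.

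For large spacings, the known results support (1.3). The inequalities of Ingham (1936) and Kahane (1962) imply it for arrays contained in a hyperplane. For random arrays, the directivity of conventional beamforming approaches $N$ as the array becomes sparse (Ochiai et al. 2005). As far as we know, (1.3) has been neither proved nor disproved for general geometries. Nor do we know of a published family with $d=2$ and $D(X)/N\to\infty$, at any spacing.

In approximation theory, the counterpart of (1.3) holds with no spacing condition. For every sum $f(t)=\sum_{j=1}^Na_je^{i\xi_jt}$,
$$|f(0)|^2\le N\int_{-1}^1|f(t)|^2\,dt\tag{1.4}$$
(Borwein and Erdélyi 2006; in this form, Erdélyi 2016, Lemma 12.5). Bounds of this type underlie sampling algorithms for Fourier-sparse signals (Erdélyi et al. 2020). Their proof rests on translation invariance. That invariance is lost in (1.1), because the sphere is curved.

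In quantitative terms, for all large $N$ we obtain $N$-point arrays such that
$$\begin{aligned}
d=2:&\quad \operatorname{sep}(X)\ge N^{1/4},&& D(X)\ge N^{1+1/400};\\
d=3:&\quad \operatorname{sep}(X)\ge N^{1/18},&& D(X)\ge N^{1+1/2000}
\end{aligned}\tag{1.5}$$
(see Theorem 3.1). We also show that, for sums of $N$ chirps $e^{i(\xi t+zt^2)}$, the factor $N$ in (1.4) must be replaced by at least $N^{1+1/400}$ (see Theorem 3.2).

The proofs use a hierarchy of widely separated scales. At each scale, we replace the array by two distant translates of itself. This doubles the number of elements, but it multiplies the available bandwidth by $2.2$ in a suitable narrow range of directions. The excess comes from cancellation between exponentially large terms. The main difficulty is to keep all errors exponentially small, so that the step can be repeated. An informal account opens Section 5.2.

Section 2 sets up the framework, and Section 3 contains the main results. Section 4 gives examples that show where the linear law does hold. The main results are proved in Section 5, and Section 6 lists open problems. Two lemmas and the proofs for Section 4 are placed in the appendices.

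## 2 Framework

### 2.1 Notation

We write $e_x(\omega)=e^{i\langle x,\omega\rangle}$ and $E(X)=\operatorname{span}\{e_x:x\in X\}$. The norm $\|\cdot\|$ and the distance $\operatorname{dist}$ are those of $L^2(\sigma)$. The form $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex vectors. The Fourier transform is $\widehat H(\xi)=\int H(t)e^{-i\langle\xi,t\rangle}dt$, and logarithms are natural. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$. We fix
$$\beta=2.2,\qquad\gamma=10^{-7},\qquad\lambda=\gamma^2.\tag{2.1}$$

### 2.2 Multipoles

In the rest of this section, $d=2$ and $\omega(\theta)=(\cos\theta,\sin\theta)$. Fix $m\in\mathbb N$, and let $\mathcal T_m$ be the space of trigonometric polynomials of degree at most $m$. For $p\in\mathcal T_m$, let $|p|_1$ be the sum of the moduli of its coefficients. The function $e_yp$ is the pattern of a *multipole* of order $m$ placed at $y$.

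For a finite set $Y\subset\mathbb R^2$ and $g\in L^2(\sigma)$, define
$$[g]_Y=\inf_{p_y\in\mathcal T_m}\Big\{\Big\|g-\sum_{y\in Y}e_yp_y\Big\|+e^{-m}\sum_{y\in Y}|p_y|_1\Big\}.\tag{2.2}$$
The second term in (2.2) keeps track of the size of the excitations. The map $g\mapsto[g]_Y$ is a seminorm, and
$$[g]_Y\le\|g\|,\qquad [e_ag]_{Y'}\le[g]_Y\quad\text{whenever }Y+a\subseteq Y'.\tag{2.3}$$
In particular, it is continuous, so it obeys the triangle inequality for $L^2$-valued integrals.

### 2.3 Wave packets

For an angle $\phi$, set $u_\phi(\theta)=2\sin\frac{\theta-\phi}{2}$, where $\theta-\phi\in(-\pi,\pi]$. Then $|u_\phi|$ is the chordal distance to $\omega(\phi)$, and
$$u_\phi^2=2-2\langle\omega(\phi),\omega(\theta)\rangle.\tag{2.4}$$

**Definition 2.1.** Let $M>0$ and $0<r\le1$. The set $Y$ is *$(M,r)$-resolving at $\phi$* if
$$\Big[\exp\Big(i\eta u_\phi-\frac Mr\,u_\phi^2\Big)\Big]_Y\le e^{-\gamma Mr}\qquad\text{for all }\eta\in[-M,M].\tag{2.5}$$

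Thus, multipoles placed on $Y$ reproduce, with an exponentially small error, all frequencies up to $M$ in a Gaussian window around $\phi$.

## 3 Main results

### 3.1 Superlinear growth

Our first theorem disproves the linear law. Define
$$b_d=\frac1{d(4d-6)},\qquad\epsilon_d=\frac1{400(4d-7)}.$$

**Theorem 3.1.** *Let $d\ge2$. For every sufficiently large $N$, there is an $N$-point set $X\subset\mathbb R^d$ such that*
$$\operatorname{sep}(X)\ge N^{b_d}\qquad\text{and}\qquad D(X)\ge N^{1+\epsilon_d}.\tag{3.1}$$

Our second theorem is the corresponding statement on an interval.

**Theorem 3.2.** *For every sufficiently large $N$, there is a nonzero function $f(t)=\sum_{j=1}^Na_je^{i(\xi_jt+z_jt^2)}$, with $a_j\in\mathbb C$ and $\xi_j,z_j\in\mathbb R$, such that*
$$|f(0)|^2\ge N^{1+1/400}\int_{-1}^1|f(t)|^2\,dt.\tag{3.2}$$

**Remark 3.1.**

$(i)$ If all the $z_j$ are equal, then (1.4) applies. Hence, (3.2) is due to the interaction between different chirp rates.

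$(ii)$ We have not optimized the exponents. The values of $N$ that the proof requires are enormous, and it allows exponentially large excitations. Theorem 3.1 concerns the limits of the model (1.1) and does not provide a practical design.

$(iii)$ Theorem 3.1 does not decide whether Uzkov's value $N^2$ bounds the directivity of all arrays in $\mathbb R^3$.

### 3.2 Consequences for array gain

For $d=2$, Theorem 3.1 shows that collinear arrays with vanishing spacing are not optimal, even in order of magnitude. No constant multiple of $2N-1$ bounds the gain of $N$ sensors in cylindrically isotropic noise.

For $d=3$, the effective area of a lossless antenna is proportional to its directivity. So, the effective area of an array can exceed the sum of the effective areas of its isolated elements by a power of $N$, although any two elements are many wavelengths apart.

The elements need not be isotropic. Suppose they share a continuous pattern $p$, as parallel short dipoles do. Rotate $X$ so that the optimal $|f|$ peaks at a maximum of $|p|$. Then the pattern $pf$ has directivity at least $D(X)$.

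## 4 Examples

### 4.1 Arrays that obey the linear law

The next two examples are proved in Appendix B.

**Example 4.1.** If $X$ lies in a hyperplane and $\operatorname{sep}(X)\ge C$, then $D(X)\le CN$. This is a form of the Ingham–Kahane inequality. It shows that the arrays in Theorem 3.1 must occupy all $d$ dimensions.

**Example 4.2.** If $\operatorname{sep}(X)\ge CN^{(d+1)/(d(d-1))}$, then $D(X)\le2N$. Together with Theorem 3.1, this shows that the spacing needed to force linear directivity lies between two powers of $N$. For $d=3$, these are $N^{1/18}$ and $N^{2/3}$.

### 4.2 Clustered arrays

**Example 4.3.** Let $X$ consist of $N$ equally spaced points on the first coordinate axis. As the array shrinks to the origin, divided differences show that $E(X)$ tends to the space of polynomials of degree less than $N$ in $\omega_1$. In the Legendre and Chebyshev bases, respectively, the limit of $D(X)$ is
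$$\sum_{l<N}(2l+1)=N^2\quad(d=3),\qquad 1+2(N-1)=2N-1\quad(d=2).$$
These are the benchmarks quoted in Section 1.

## 5 Proofs of the main results

Throughout this section, $m$ is a sufficiently large integer and
$$k=\Big\lfloor\frac{\log m}{32}\Big\rfloor,\qquad M_l=\frac{m}{20}\,\beta^l\quad(0\le l\le k).$$
Since $(\log2)/32<0.0217$ and $0.0246<(\log\beta)/32<0.03$,
$$2^k\le m^{0.0217},\qquad m^{1.0246}\le M_k\le m^{1.03}.\tag{5.1}$$

### 5.1 Proving Theorem 3.1

The argument has two parts. Proposition 5.1 produces a narrow beam from a few multipoles in the plane. The proof of the theorem then lifts this beam to $\mathbb R^d$ and replaces the multipoles by widely spaced points.

**Proposition 5.1.** *There are a set $Y\subset\mathbb R^2$, polynomials $p_y\in\mathcal T_m$ and a real function $g$ on the circle with the following properties.*

$(i)$ *$\operatorname{card}Y\le2^k$, $\operatorname{sep}(Y)\ge m$, and $|y|\le m^3$ for $y\in Y$.*

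$(ii)$ *$\sum_y|p_y|_1\le e^m$, and $h=\sum_ye_yp_y$ satisfies $\|h-g\|\le\exp(-m^{1/65})$.*

$(iii)$ *$\|g\|^2\le C/M_k$, and $g\ge1/4$ on an arc of length $2/M_k$.*

The function $h$ has $O(2^km)$ coefficients, while its beam has width of order $1/(\beta^km)$. The ratio $(\beta/2)^k$ is the gain in (3.1). We prove the proposition in Section 5.2.

**Proof of Theorem 3.1.** Write $\omega=(\omega',\tau)\in\mathbb R^2\times\mathbb R^{d-2}$, where $\omega'=\sqrt{1-|\tau|^2}\,(\cos\theta,\sin\theta)$. Under $\sigma$, the variables $\theta$ and $\tau$ are independent and uniform on the circle and on the unit ball, respectively. For $d=2$, the variable $\tau$ is absent, and the factors and integrals involving it should be omitted.

Put $W=m^4$ and
$$w(\tau)=e^{-m^5|\tau|^2}\prod_{i=1}^{d-2}\frac{\sin W\tau_i}{W\tau_i},\qquad Z=m\mathbb Z^{d-2}\cap[-2W,2W]^{d-2}.$$
Let $X_0$ be the set given by Lemma A.2 for $K=d+5$, and define
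$$X=(Y\times Z)+X_0.$$
The points of $Y\times Z$ are at least $m$ apart, and $X_0$ lies in the ball of radius $m/4$. Therefore,
$$\operatorname{card}X\le C\,2^km^{4d-7},\qquad\operatorname{sep}(X)\ge c\,m^{1/d}.\tag{5.2}$$

We claim that
$$\operatorname{dist}\big(w(\tau)h(\theta),E(X)\big)\le Ce^{-3m}.\tag{5.3}$$
By Proposition 5.1, $(ii)$, it is enough to show that $\operatorname{dist}(wF,E(X))\le Ce^{-4m}$ for every term
$$F=e^{i\langle y,\omega(\theta)\rangle}e^{\pm il\theta},\qquad y\in Y,\quad0\le l\le m.$$
For $|\tau|<1$, we have $F=e_{(y,0)}\,(\omega_1\pm i\omega_2)^l\,\Psi(\omega',|\tau|^2)$, where
$$\Psi(z,s)=(1-s)^{-l/2}\exp\Big(i\langle y,z\rangle\big((1-s)^{-1/2}-1\big)\Big).$$
The function $\Psi$ is holomorphic and bounded by $C$ on the polydisc $|z_1|,|z_2|\le1$, $|s|\le m^{-3}$. Its coefficient of $s^j$ is a polynomial in $z$ of degree at most $j$. By Cauchy's estimates, this polynomial is bounded by $Cm^{3j}$ on the unit polydisc, and so is each of its coefficients.

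Let $F_0$ be obtained from $F$ by keeping only the terms with $j\le4m$, and set $s=|\tau|^2$. If $s\le m^{-3}/e$, then $|F-F_0|\le Ce^{-4m}$. If $s>m^{-3}/e$, then $|F|=1$ and $(m^3s)^j\le e^{4m^4s}$ give
$$|w|\,|F-F_0|\le Cm\,e^{-m^5s/2}\le Cm\,e^{-m^2/6}.$$
Hence, $\|wF-wF_0\|\le Ce^{-4m}$.

Next, for $j\le4m$, consider the entire function $q_j(\tau)=(m^3\langle\tau,\tau\rangle)^je^{-m^5\langle\tau,\tau\rangle}$. For real $\tau$ and $\tau'$,
$$|q_j(\tau+i\tau')|\le\exp\big(-\tfrac12m^5|\tau|^2+2m^5|\tau'|^2\big).$$
Shifting the contour to $\tau'=-\xi/(4m^5)$ yields $|\widehat q_j(\xi)|\le e^{-|\xi|^2/(8m^5)}$. Thus, $\|\widehat q_j\|_{L^1}\le m^C$, and the region $|\xi|>W$ contributes at most $m^Ce^{-m^3/16}$. Moreover, the product in the definition of $w$ is the average of $e^{i\langle\xi,\tau\rangle}$ over $\xi\in[-W,W]^{d-2}$.

It follows that, up to a uniform error $e^{-4m}$, the function $wF_0$ is a superposition of the functions
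$$\omega^\alpha e_{(y,\xi)},\qquad|\alpha|\le5m,\quad\xi\in[-2W,2W]^{d-2},\tag{5.4}$$
with total weight at most $2^mm^C$. Each such $\xi$ lies within $\sqrt d\,m$ of $Z$. By Lemma A.2 and translation, each function (5.4) lies within $e^{-Km}\le e^{-7m}$ of $E(X)$. This proves (5.3).

Since $|w|\le1$, relation (5.3) and Proposition 5.1, $(ii)$, provide $f\in E(X)$ with $\|f-wg\|\le2\exp(-m^{1/65})$. Put $V=1/(M_kW^{d-2})$. By Proposition 5.1, $(iii)$, we have $\|wg\|^2\le CV$, and $wg\ge c$ on a set of measure at least $cV$. The error $\|f-wg\|$ is $o(\sqrt V)$. Consequently, $\|f\|^2\le CV$ and $\max|f|\ge c/2$. By (5.1),
$$D(X)\ge c\,M_kW^{d-2}\ge c\,m^{4d-7+0.0246}.\tag{5.5}$$

Finally, given $N$, take $m=\lfloor N^{1/(4d-7+0.022)}\rfloor$. By (5.1) and (5.2), $\operatorname{card}X\le N$ for large $N$. Add distant points until there are exactly $N$, which cannot decrease $D(X)$. Since
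$$\frac{0.0026}{4d-7+0.022}>\epsilon_d,\qquad\frac1{d(4d-7+0.022)}>b_d,$$
relations (5.2) and (5.5) imply (3.1). $\Box$

### 5.2 Proving Proposition 5.1

The set $Y$ is built by repeating the following doubling step.

**Proposition 5.2.** *There is an absolute constant $M_*$ with the following property. Let $M\ge M_*$ and $0<r\le1$ satisfy $\lambda Mr\ge(\log M)^2$. Suppose $Y$ is $(M,r)$-resolving at $\phi$, and put*
$$\delta=\frac{2M}{3\lambda r},\qquad Y'=\big(Y+2\delta\omega(\phi)\big)\cup\big(Y-2\delta\omega(\phi)\big).$$
*Then $Y'$ is $(\beta M,\lambda r)$-resolving at $\phi'=\phi+2\arcsin(\lambda r/2)$.*

We first describe the mechanism informally. By (2.4), the two translations multiply patterns by the chirps $e^{\pm i\delta u_\phi^2}$. At $\phi'$, these chirps have local frequencies $\pm4M/3$. Taken separately, the two copies of $Y$ therefore supply the bands $[-7M/3,-M/3]$ and $[M/3,7M/3]$, of total length $4M$. The point of the proposition is that their joint span also fills the gap between these bands. One can then use the whole band $[-\beta M,\beta M]$, whose length is $4.4M$.

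The proof has four steps.

- **(a)** We convert (2.5) into decay estimates for complex Gaussians, one estimate for each copy of $Y$.
- **(b)** We show that the two decay rates add up. This is an approximate version of a classical fact: a bounded analytic function divisible by two coprime singular inner functions is divisible by their product (Garnett 1981, Chapter II).
- **(c)** We expand a wave packet centered at $\phi'$ in these Gaussians.
- **(d)** We collect the errors.

**Proof of Proposition 5.2.** Write $u=u_\phi$, $\rho=\lambda r$ and $n=M\rho$. Taking $M_*$ large makes $n$ large, so that $1/M\le\rho\le\lambda$. We also have
$$A:=\frac Mr=\frac{\lambda n}{\rho^2},\qquad L:=\gamma Mr=\frac n\gamma,\qquad\delta=\frac{2n}{3\rho^2}.\tag{5.6}$$

**(a) Complex Gaussians.** For $j\in\{0,1\}$ and $\operatorname{Im}\zeta>0$, define
$$g_{j,\zeta}=u^je^{(i\zeta-A)u^2},\qquad P(\zeta)=\frac{M^2\operatorname{Im}\zeta}{4|\zeta|^2}.$$
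The Fourier transform of a Gaussian gives
$$u^je^{i\zeta u^2}=\int_{\mathbb R}\Gamma_j(\eta)e^{i\eta u}\,d\eta,\qquad\Gamma_j(\eta)=\Big(\frac\eta{2\zeta}\Big)^j\frac{e^{-i\eta^2/(4\zeta)}}{\sqrt{-4\pi i\zeta}}.$$
For $\operatorname{Im}\zeta\ge1$, direct integration shows that
$$\int_{\mathbb R}|\Gamma_j|\le|\zeta|^{1/2},\qquad\int_{|\eta|>M}|\Gamma_j|\le|\zeta|^{1/2}e^{-P(\zeta)}.$$
We use (2.5) for $|\eta|\le M$, and the bound $[e^{i\eta u-Au^2}]_Y\le1$ otherwise. This gives $[g_{j,\zeta}]_Y\le|\zeta|^{1/2}(e^{-L}+e^{-P(\zeta)})$. When $|\zeta|>M^2$, we use instead that $\|g_{j,\zeta}\|\le4$ and $P(\zeta)\le1/4$. In both cases,
$$[g_{j,\zeta}]_Y\le2M\,e^{-\min\{L,P(\zeta)\}},\qquad\operatorname{Im}\zeta\ge1.$$

Now, $g_{j,\zeta}=e^{\pm i\delta u^2}g_{j,\zeta\mp\delta}$, and $e^{\pm i\delta u^2}=e^{\pm2i\delta}e_{\mp2\delta\omega(\phi)}$ by (2.4). Set $P_\pm(\zeta)=P(\zeta\mp\delta)$. By (2.3), for either sign,
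$$[g_{j,\zeta}]_{Y'}\le2M\,e^{-\min\{L,P_\pm(\zeta)\}},\qquad\operatorname{Im}\zeta\ge1.\tag{5.7}$$

**(b) Adding the decay rates.** We claim that
$$[g_{j,\zeta}]_{Y'}\le6M\exp\Big(\frac{\gamma n}4-\min\{L,\,P_+(\zeta)+P_-(\zeta)\}\Big),\qquad\operatorname{Im}\zeta>1.\tag{5.8}$$
Consider the open set
$$U=\{\zeta:\ \operatorname{Im}\zeta>1,\ P_+(\zeta)<L,\ P_-(\zeta)<L\}.$$
Outside $U$, (5.8) follows from (5.7). So, fix $\zeta_0\in U$. By the Hahn–Banach theorem, there is a linear functional $\Lambda$ with $|\Lambda(\cdot)|\le[\cdot]_{Y'}$ and $\Lambda(g_{j,\zeta_0})=[g_{j,\zeta_0}]_{Y'}$. The function
$$\Phi(\zeta)=\Lambda(g_{j,\zeta})\exp\Big(\frac{iM^2}{4(\zeta-\delta)}+\frac{iM^2}{4(\zeta+\delta)}\Big)$$
is holomorphic in the upper half-plane and bounded on $\{\operatorname{Im}\zeta\ge1\}$. Its modulus is $|\Lambda(g_{j,\zeta})|\,e^{P_++P_-}$.

On $\partial U$, both $P_+$ and $P_-$ are at most $L$. Applying (5.7) with the larger of the two gives $|\Phi|\le2Me^{\min\{P_+,P_-\}}$ there. At a point of $\partial U$, either $\operatorname{Im}\zeta=1$ or one of $P_\pm$ equals $L$. The latter forces $\operatorname{Im}\zeta\le M^2/(4L)$. Also, at least one of the numbers $|\zeta\mp\delta|$ is no smaller than $\delta$. Hence, by (5.6),
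$$\min\{P_+,P_-\}\le\frac{M^2\operatorname{Im}\zeta}{4\delta^2}\le\rho^2\operatorname{Im}\zeta\le1+\frac{n^2}{4L}=1+\frac{\gamma n}4\qquad\text{on }\partial U.$$
The maximum principle for bounded holomorphic functions yields $|\Phi(\zeta_0)|\le6Me^{\gamma n/4}$. This proves (5.8).

To apply (5.8), we need the elementary inequality
$$\frac1{(x-a)^2+b^2}+\frac1{(x+a)^2+b^2}\ge\frac2{a^2+b^2}\qquad\text{if }b>0,\ x^2+b^2\le3a^2.\tag{5.9}$$
Indeed, with $q=x^2+a^2+b^2$, the left-hand side equals $2q/(q^2-4a^2x^2)$. So, (5.9) reduces to $x^2(4a^2-q)\ge0$.

Put $\mu=40\gamma n$ and $b=\mu-\lambda n$. For real $\xi$ with $|\xi|\le1.15n$, take $\zeta=(\xi+ib)/\rho^2$. Then $\operatorname{Im}\zeta>1$, $b\le n/100$ and $\xi^2+b^2\le4n^2/3$. By (5.9) with $a=2n/3$,
$$P_+(\zeta)+P_-(\zeta)\ge\frac{n^2b}{2(4n^2/9+b^2)}\ge1.12\,b.$$
Introduce the variable
$$t=\frac{u^2}{\rho^2}-1\ \ge-1.$$
By (5.6), $g_{j,\zeta}=u^je^{(i\xi-\mu)(1+t)}$. Since $\mu+\gamma n/4-1.12b\le-4\gamma n$, relation (5.8) gives
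$$\big[u^je^{(i\xi-\mu)t}\big]_{Y'}\le6M\,e^{-4\gamma n},\qquad|\xi|\le1.15n,\quad j=0,1.\tag{5.10}$$

**(c) Expanding the new wave packets.** The functions that we must estimate are
$$g=\exp\big(\beta n(i\kappa v-v^2)\big),\qquad v=u_{\phi'}/\rho,\quad\kappa\in[-1,1].$$
Let $t_0=1/200$, and let $I$ be the arc on which $u>0$ and $|t|\le t_0$. This arc contains $\phi'$. On $I$, we have $u=\rho\sqrt{1+t}$. The subtraction formula for the sine then gives $v=T(t)$, where
$$T(t)=\sqrt{1+t}\,\sqrt{1-\rho^2/4}-\sqrt{1-\rho^2(1+t)/4}.$$
The function $T$ is holomorphic near the disc $|t|\le2t_0$ and real for real $t$. Since $\rho\le10^{-14}$,
$$T(0)=0,\qquad|T'(t)-\tfrac12|\le t_0\quad\text{for }|t|\le2t_0.\tag{5.11}$$

Consider the square $Q=\{|\operatorname{Re}t|\le t_0,\ |\operatorname{Im}t|\le t_0\}$. By (5.11), $|\operatorname{Im}T|\le0.505|\operatorname{Im}t|$ on $Q$. Therefore,
$$\beta\operatorname{Re}(i\kappa T-T^2)\le1.122\,|\operatorname{Im}t|-\beta(\operatorname{Re}T)^2\qquad\text{on }Q.\tag{5.12}$$
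On the vertical sides of $Q$, (5.11) also gives $|\operatorname{Re}T|\ge0.49\,t_0$, whence
$$\beta(\operatorname{Re}T)^2\ge100\gamma.\tag{5.13}$$
This covers the endpoints of $I$. Since $|v|$ increases with the distance from $\phi'$,
$$|g|\le e^{-100\gamma n}\qquad\text{outside }I.\tag{5.14}$$

For $j=0,1$, define a function of $t\in\mathbb R$ by
$$H_j(t)=\tfrac12\big(\rho\sqrt{1+t}\big)^{-j}\exp\big(\mu t+\beta n(i\kappa T(t)-T(t)^2)\big)$$
for $|t|\le t_0$, and $H_j(t)=0$ otherwise. Then, on the circle,
$$g\,\mathbf 1_I=e^{-\mu t}H_0(t)+u\,e^{-\mu t}H_1(t).\tag{5.15}$$
Indeed, the two terms are equal on $I$, and they cancel on the mirror arc where $u=-\rho\sqrt{1+t}$.

For all $\xi$, we have $|\widehat H_j(\xi)|\le Me^{\mu t_0}$. For $|\xi|\ge1.15n$, deform $[-t_0,t_0]$ into the other three sides of the half of $Q$ on which $\xi\operatorname{Im}t\le0$. Because $|\xi|-1.122n\ge|\xi|/50$, relation (5.12) bounds the integrand by
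$$Me^{\mu t_0}\exp\big(-|\xi|\,|\operatorname{Im}t|/50-\beta n(\operatorname{Re}T)^2\big).$$
On the horizontal side, the last factor is at most $e^{-|\xi|/10^4}$. On the vertical sides, we use (5.13) and integrate in $\operatorname{Im}t$. The result is
$$|\widehat H_j(\xi)|\le CM|\xi|^{-1}e^{\mu t_0-100\gamma n},\qquad|\xi|\ge1.15n.$$
The function $1/|\xi|$ belongs to $L^{6/5}$ on $\{|\xi|\ge1\}$. By Fourier inversion and the Hausdorff–Young inequality, for almost every $t$,
$$H_j(t)=\frac1{2\pi}\int_{|\xi|\le1.15n}\widehat H_j(\xi)e^{i\xi t}\,d\xi+R_j(t),\qquad\|R_j\|_{L^6(\mathbb R)}\le CMe^{\mu t_0-100\gamma n}.\tag{5.16}$$

**(d) Collecting the errors.** Under $\sigma$, the variable $s=u^2$ has density $1/(\pi\sqrt{s(4-s)})$ on $(0,4)$, which belongs to $L^{3/2}$. Since $ds=\rho^2dt$ and $\rho\le1$, Hölder's inequality shows that the function $R_j(t)$ on the circle has norm at most $C\|R_j\|_{L^6(\mathbb R)}$. Also, $e^{-\mu t}\le e^\mu$ on the circle.

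Insert (5.16) into (5.15), and apply (5.10) and (5.14). Since $\mu t_0=0.2\gamma n$ and $n\le M$,
$$[g]_{Y'}\le CM^2n\,e^{\mu t_0-4\gamma n}+CMe^{\mu+\mu t_0-100\gamma n}+e^{-100\gamma n}\le CM^3e^{-3\gamma n}.$$
Here $C$ is absolute. Because $n\ge(\log M)^2$, the last expression is at most $e^{-\beta\gamma n}$ once $M\ge M_*$. As $\beta n=(\beta M)(\lambda r)$, this is (2.5) for the parameters $(\beta M,\lambda r)$ at $\phi'$. $\Box$

**Proof of Proposition 5.1.** Put $r_l=\lambda^l$. By Lemma A.1, the set $Y_0=\{0\}$ is $(M_0,r_0)$-resolving at $\phi_0=0$. Since $\beta\lambda>e^{-31.5}$,
$$M_lr_l\ge\frac m{20}\,e^{-31.5k}\ge\frac{m^{1/64}}{20},\qquad0\le l\le k.\tag{5.17}$$
By (5.1) and (5.17), Proposition 5.2 can be applied $k$ times. It produces a set
$$Y=\Big\{\sum_{l<k}\pm2\delta_l\,\omega(\phi_l)\Big\},\qquad\delta_l=\frac{2M_l}{3\lambda r_l},$$
which is $(M_k,r_k)$-resolving at $\phi_k$.

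We have $m\le\delta_l\le M_l^2\le m^{2.06}$ and $\delta_{l+1}\ge3\delta_l$. Two sign sequences whose last disagreement is at index $l$ give points at distance at least $4\delta_l-4\sum_{i<l}\delta_i\ge2\delta_l$. This proves $(i)$.

Now write $u=u_{\phi_k}$. Averaging (2.5) over $\eta$ shows that
$$g=\frac{\sin M_ku}{M_ku}\,e^{-(M_k/r_k)u^2}\qquad\text{satisfies}\qquad[g]_Y\le e^{-\gamma M_kr_k}.$$
Statement $(ii)$ follows from (2.2) and (5.17). Finally, $\frac2\pi|\theta-\phi_k|\le|u|\le|\theta-\phi_k|$. Hence, $\|g\|^2\le C/M_k$, and $g\ge(\sin1)/e>1/4$ for $|\theta-\phi_k|\le1/M_k$. This proves $(iii)$. $\Box$

### 5.3 Proving Theorem 3.2

The construction of Section 5.2 carries over when the circle is replaced by a parabola.

**Proof of Theorem 3.2.** Work in $L^2([-\pi,\pi],d\theta/2\pi)$, and redefine
$$e_y(\theta)=e^{i(y_1\theta+y_2\theta^2)},\qquad u_\phi(\theta)=\theta-\phi.$$
Keep (2.2) and Definition 2.1. Relation (2.3) still holds, and Lemma A.1 covers this setting. In Proposition 5.2, take $\phi'=\phi+\rho$ and $Y'=(Y+a)\cup(Y-a)$, where $a=\delta(-2\phi,1)$. All the centers $\phi_l$ then lie in $[0,1/2]$.

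The proof of Proposition 5.2 uses the geometry only through the following facts, each of which remains true.

- $|u|\le4$, and $e^{\pm i\delta u^2}$ is a unimodular constant times $e_{\pm a}$.
- On $I$, we have $v=T(t)$, where now $T(t)=\sqrt{1+t}-1$. This function satisfies (5.11).
- $|v|$ increases with the distance from $\phi'$.
- The density of $u^2$ is bounded in $L^{3/2}$. Here it is at most $s^{-1/2}$ and is supported in $[0,16]$.

Thus, Proposition 5.1, $(ii)$ and $(iii)$, hold for a function $h$ that is a sum of at most $2^k(2m+1)$ chirps. In particular, $\|h\|^2\le C/M_k$, and $|h(\theta_0)|\ge1/8$ for some $\theta_0\in[-1,1]$. The translate $f(t)=h(\theta_0+t)$ is a sum of equally many chirps, and
$$|f(0)|^2\ge c\,M_k\int_{-1}^1|f(t)|^2\,dt.$$
Take $m=\lfloor N^{1/1.022}\rfloor$. By (5.1), for large $N$ there are at most $N$ terms and $cM_k\ge N^{1+1/400}$. $\Box$

## 6 Conclusion and open problems

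We have shown that, in every dimension $d\ge2$, the directivity of an array can grow superlinearly while its spacing tends to infinity. In the plane, this also rules out any linear bound for unrestricted arrays. The cause is the curvature of the sphere, which lets two distant copies of an array produce frequencies that neither copy supplies alone.

Several questions remain. $(i)$ What is the exact growth rate of the maximal directivity for $d=2$, and of the best constant for chirps? $(ii)$ Does Uzkov's bound $N^2$ hold for all arrays in $\mathbb R^3$? $(iii)$ What is the smallest spacing that forces $D(X)=O(N)$? $(iv)$ How much of the gain survives a bound on the excitations, such as the one imposed by ohmic losses?

## Appendix A. Auxiliary statements

The first lemma starts the induction in the proofs of Proposition 5.1 and Theorem 3.2.

**Lemma A.1.** *For large $m$, the set $\{0\}$ is $(m/20,1)$-resolving at $0$. This holds both for $u_0=2\sin(\theta/2)$ and for $u_0=\theta$.*

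**Proof.** Let $M=m/20$, $|\eta|\le M$ and $g=\exp(i\eta u_0-Mu_0^2)$. Consider the rectangle $|\operatorname{Re}\theta|\le\pi$, $|\operatorname{Im}\theta|\le1$. We claim that $|g|\le e^{12M}$ on the rectangle and $|g|\le e^{-4M}$ on its vertical sides.

For $u_0=2\sin(\theta/2)$, this holds because $|u_0|\le3$ on the rectangle, while $u_0$ is real with $|u_0|\ge2$ on the vertical sides. For $u_0=\theta$, it follows from $|g|\le\exp(2M-M(\operatorname{Re}\theta)^2)$.

By a contour shift, the $l$-th Fourier coefficient of $g$ has modulus at most $e^{12M-|l|}+e^{-4M}/(\pi|l|)$ for $l\ne0$. So, the partial sum $p\in\mathcal T_m$ satisfies $\|g-p\|\le2e^{-4M}$. Also, $|p|_1\le2m+1$, because $|g|\le1$ on the real axis. Therefore,
$$[g]_{\{0\}}\le2e^{-4M}+(2m+1)e^{-m}\le e^{-\gamma M}.\qquad\Box$$

The second lemma replaces a multipole by widely spaced points in the proof of Theorem 3.1. It adapts the usual construction of Fekete points and uses two classical inequalities for polynomials $p$ of degree at most $\nu$.

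The first is due to Brudnyi and Ganzburg (1973). If $B\subset\mathbb R^d$ is a convex body and $S\subseteq B$ has positive measure, then
$$\sup_B|p|\le\Big(\frac{4d\operatorname{vol}B}{\operatorname{vol}S}\Big)^\nu\sup_S|p|.\tag{A.1}$$
The complex-valued case follows by considering $\operatorname{Re}(e^{i\vartheta}p)$. The second is Bernstein's inequality in one variable:
$$|p(z)|\le(1+2|z|)^\nu\sup_{[-1,1]}|p|,\qquad z\in\mathbb C.\tag{A.2}$$

**Lemma A.2.** *Let $d\ge2$ and $K\ge1$. There are $C,c>0$, depending on $d$ and $K$, such that the following holds for large $m$. The ball $B=\{x\in\mathbb R^d:|x|\le m/4\}$ contains a set $X_0$ with $\operatorname{card}X_0\le Cm^{d-1}$ and $\operatorname{sep}(X_0)\ge cm^{1/d}$ for which*
$$\operatorname{dist}\big(\omega^\alpha e_x,E(X_0)\big)\le e^{-Km}\qquad\text{whenever }|\alpha|\le Km,\ |x|\le Km.\tag{A.3}$$

**Proof.** Let $\nu\ge2\sqrt d\,Km$ be an integer to be chosen. For $g\in L^2(\sigma)$, define the entire function
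$$v_g(z)=\int e^{i\langle z,\omega\rangle}\,\overline{g(\omega)}\,d\sigma(\omega),$$
and let $p_g$ be its Taylor polynomial of degree $\nu$ at the origin. If $\|g\|\le1$ and $|z|\le\nu$, then
$$|v_g(z)-p_g(z)|\le\sum_{l>\nu}\frac{|z|^l}{l!}\le\Big(\frac{e|z|}\nu\Big)^\nu.\tag{A.4}$$
The polynomial $p_g$ depends only on the inner products of $g$ with polynomials of degree at most $\nu$ on the sphere. Hence, the space $\mathcal P=\{p_g\}$ has dimension $q\le2(\nu+1)^{d-1}$.

Set $\Delta=(m/4)(2q)^{-1/d}$, so that $q$ balls of radius $\Delta$ cover at most half the volume of $B$. Fix a basis $p_1,\dots,p_q$ of $\mathcal P$. Among the $q$-tuples in $B$ with pairwise distances at least $\Delta$, choose one that maximizes $|\det(p_i(x_j))|$, and call it $X_0$.

Admissible tuples with nonzero determinant exist. Indeed, after fewer than $q$ points have been chosen, some nonzero $p\in\mathcal P$ vanishes at all of them. The admissible positions for the next point have positive measure, so we can choose one at which $p\ne0$. The maximum is then attained by compactness.

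Let $\ell_1,\dots,\ell_q\in\mathcal P$ be the Lagrange basis for $X_0$. By maximality and Cramer's rule, $|\ell_j(x)|\le1$ whenever $x\in B$ is at distance at least $\Delta$ from $X_0$. Such points fill at least half of $B$. By (A.1),
$$\sup_B|p|\le q(8d)^\nu\max_{X_0}|p|,\qquad p\in\mathcal P.\tag{A.5}$$

Now let $g$ be a unit vector orthogonal to $E(X_0)$. Then $v_g$ vanishes on $X_0$. By (A.4) and (A.5), $\sup_B|p_g|\le q(8dm/\nu)^\nu$. Apply (A.2) in each variable on the cube inscribed in $B$, and use (A.4) once more. We obtain
$$|v_g(z)|\le(C_1m/\nu)^\nu\qquad\text{for }z\in\mathbb C^d,\ \max_i|z_i|\le2Km,$$
where $C_1\ge2\sqrt d\,K$ depends only on $d$ and $K$.

Choose $\nu=\lceil eC_1m\rceil$. Then the last bound is at most $e^{-Km}$, and $q$ and $\Delta$ have the required sizes. For $|\alpha|\le Km$ and $|x|\le Km$, Cauchy's estimates give
$$\Big|\int\omega^\alpha e_x\,\overline g\,d\sigma\Big|=|\partial^\alpha v_g(x)|\le\alpha!\,(Km)^{-|\alpha|}e^{-Km}\le e^{-Km}.$$
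Taking the supremum over $g$ proves (A.3). $\Box$

## Appendix B. Proofs: Section 4

By the Cauchy–Schwarz inequality, $\max|f|^2\le N\sum|a_x|^2$. So, in both examples it suffices to bound $\|f\|^2$ from below by a multiple of $\sum|a_x|^2$. Put $\Delta=\operatorname{sep}(X)$. A comparison of volumes shows that the $l$-th nearest neighbor of any point of $X$ lies at distance at least $\Delta l^{1/d}/3$.

**Example 4.1.** After a rigid motion, $X\subset\mathbb R^{d-1}\times\{0\}$. The projection of $\sigma$ onto $\mathbb R^{d-1}$ has density at least $c$ on the unit ball. Fix a nonzero smooth function $0\le\psi\le1$ supported in that ball. Then
$$\|f\|^2\ge c\sum_{x,x'\in X}a_x\overline{a_{x'}}\,\widehat\psi(x'-x).$$
Since $|\widehat\psi(x)|\le C|x|^{-2d}$, the moduli of the off-diagonal entries in each row add up to at most $C\Delta^{-2d}\sum_ll^{-2}$. For large $\Delta$, this is less than $\widehat\psi(0)/2$. Hence, $\|f\|^2\ge c\sum|a_x|^2$. $\Box$

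**Example 4.2.** We use the classical bound $|\int e_x\,d\sigma|\le C|x|^{-(d-1)/2}$. In each row of the Gram matrix of $(e_x)_{x\in X}$, the moduli of the off-diagonal entries add up to at most
$$C\Delta^{-(d-1)/2}\sum_{l\le N}l^{-(d-1)/(2d)}\le C\Delta^{-(d-1)/2}N^{(d+1)/(2d)}.$$
Under the stated condition on $\Delta$, this is at most $1/2$. Hence, $\|f\|^2\ge\frac12\sum|a_x|^2$. $\Box$
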